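# The index of Simon's congruence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C(q,k)$ be the number of classes of words over $q$ letters, where two words are equivalent if they have the same subsequences of length at most $k$. Sakarovitch and Simon asked for this number in 1983. We give an exact recursion for all $q$ and $k$, which can be evaluated in time polynomial in the number of digits of the answer. We determine $\ln C(q,k)$ asymptotically for every fixed alphabet, and more generally whenever $q=o(k^{2/3})$. In the same range, the longest word determined by its subsequences of length at most $k$ has length $(1+o(1))(k/q+1+1/e)^q$.

## 1. Introduction

Write $u\sim_k v$ if $u$ and $v$ have the same subsequences of length at most $k$. This is Simon's congruence [12], which defines the piecewise testable languages. Over an alphabet of size $q$, let

- $C(q,k)$ be the number of classes, called the *index*;
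- $L(q,k)$ be the greatest length of a word that is shortest in its class;
- $S(q,k)\le L(q,k)$ be the greatest length of a word that is alone in its class.

The problem of evaluating $C(q,k)$ is due to Sakarovitch and Simon [10]. It is the open problem behind the recent work on absent subsequences and the universality index [1, 4]. The *universality index* $\iota(w)$ is the largest $i$ such that every word of length $i$ is a subsequence of $w$.

### Previous results

Fleischmann, Höfer, Huch and Nowotka [4] computed the index for $q=2$ and began the case $q=3$. Some small values were found by exhaustive enumeration in [6].

For fixed $k$, Kátai-Urbán, Pach, Pluhár, Pongrácz and Szabó [8] estimated $\log C(q,k)$ up to factors depending on $k$. For fixed $q$, the best bounds are those of Karandikar, Kufleitner and Schnoebelen [6]:

$$\Big(\frac kq\Big)^{q-1}\log_2\frac kq<\log_2C(q,k)<q\Big(\frac{k+2q-3}{q-1}\Big)^{q-1}\log_2k\,\log_2q .$$

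Karandikar and Schnoebelen [7] proved $L(q,k)<(k/q+2)^q$, and $S(q,k+1)\ge(k/q+1)^q-1$ when $q\mid k$. They asked for tight bounds on this trade-off between length and $k$.

### New results

We work in $\mathbb Z[t_0,t_1,\dots]$. For a monomial $M=\prod t_i^{e_i}$, let $o(M)$ be the least $i$ with $e_i>0$, and let $o(1)=\infty$. For a divisor $D=\prod t_i^{d_i}$ of $M$, put $\binom MD=\prod\binom{e_i}{d_i}$. Let $\tau_j$ be the substitution $t_i\mapsto t_{\min(i,j)}$.

Define linear operators as follows. Let $U_0$ be the identity. For $k\ge1$, put $W_k(1)=1$, abbreviate $\langle D,D'\rangle_k=W_k(D)\,\tau_{o(D)+1}(D')$, and set

$$V_k(M)=\sum_{(x,s)}(-1)^{s-1}\binom{e_x}{s}\big\langle\tau_{x+1}(M/t_x^s),\;t_{x+1}^s\big\rangle_k,\tag{1}$$

$$W_k(M)=V_k\big(U_{k-1}(M)\big)\qquad(M\ne1),\tag{2}$$

$$U_k(M)=\sum_{D\mid M}\binom MD\big\langle D,\;M/D\big\rangle_k.\tag{3}$$

The sum in (1) is over $0\le x<k$ and $1\le s\le e_x$, with $s=1$ unless $x=k-1$. The operators preserve degree, and are well defined by induction on $k$ and then on the degree.

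**Theorem 1 (exact index).** For all $q\ge2$ and $k\ge1$, the index $C(q,k)$ is the sum of the coefficients of $U_k(t_0^q)$. For $\iota<k$, the coefficients of the monomials $M$ with $o(M)=\iota$ sum to the number of classes of universality index $\iota$. These numbers can be computed in $(\log C(q,k))^{O(1)}$ bit operations, with an absolute exponent.

**Theorem 2 (sharp asymptotics).** Put $\kappa=1+1/e$ and $\varepsilon=\frac{q\ln q}{k}+\frac{q^3}{k^2}$. Uniformly for $k\ge q\ge2$,

$$\ln C(q,k)=e^{O(\varepsilon)}\max_{1\le\xi\le k}\Big(\frac{k-\xi}{q-1}+\kappa\Big)^{q-1}\ln(2\xi),\tag{4}$$

and both $L(q,k)$ and $S(q,k)$ equal $e^{O(\varepsilon)}(k/q+\kappa)^q$. In particular, for fixed $q$ and $k\to\infty$,

$$\ln C(q,k)=\Big(\frac k{q-1}\Big)^{q-1}\Big(\ln k-\ln\ln k+\ln\frac2{q-1}-1+o(1)\Big).\tag{5}$$

**Theorem 3 (the other regimes).**

(a) Uniformly for $q\ge k\ge1$ and $q\ge2$,

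$$\ln C(q,k)=e^{O(k)}\Big(\frac qk\Big)^{\lceil k/2\rceil}\cdot\begin{cases}1&k\text{ odd},\\ \ln q&k\text{ even}.\end{cases}$$

(b) There is a concave function $\varphi$ on $(0,\infty)$ such that $\ln\ln C(q,k)\sim q\,\varphi(k/q)$ whenever $\min(q,k)\to\infty$. It satisfies

$$\varphi(c)=\ln(c+\kappa)+O(c^{-2})\quad(c\ge1),\qquad \varphi(c)=\tfrac c2\ln\tfrac1c+O(c)\quad(c\le1).$$

Part (a) is a uniform version of the estimate in [8]. (The restatement of that estimate in [6] has the exponent $k$ in place of $\lceil k/2\rceil$.) All constants implied by $O$, $\Omega$ and $\Theta$ are absolute.

## 2. Preliminaries

A *counter vector* $n$ assigns a nonnegative integer to each letter. *Reading* a letter $c$ emits the value $x=n_c$, sets $n_c$ to $x+1$, and replaces every other counter $n_a$ by $\min(n_a,x+1)$. Write $n\cdot w$ for the vector obtained by reading the word $w$, and $\operatorname{alph}(w)$ for the set of letters of $w$.

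Let $x_p$ be the value emitted at position $p$ when $w$ is read from left to right, starting from the zero vector. Define $y_p$ in the same way, reading from right to left. Call $w$ *$k$-reduced* if $x_p+y_p<k$ for all $p$. A *critical block* is a maximal interval of positions that have the same pair $(x_p,y_p)$, with $x_p+y_p=k-1$.

We use the following description of shortest words. It goes back to Simon (see [10, Theorem 6.2.9]) and is proved in this form by Fleischer and Kufleitner [3, Sections 4–6], whose coordinates are ours plus one.

**Normal form theorem.**

1. The least length of a word whose leftmost embedding in $w$ ends at $p$ is $x_p+1$. The symmetric statement holds for $y_p$.
2. A word is shortest in its $\sim_k$-class if and only if it is $k$-reduced.
3. The shortest words in the class of a $k$-reduced word are exactly those obtained by permuting letters within its critical blocks. These permutations do not change the pairs $(x_p,y_p)$.

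The letters of a critical block are distinct, since a letter that emits $x$ keeps the counter $x+1$ as long as only $x$ is emitted. A class therefore contains exactly $\prod_I|I|!$ reduced words, where $I$ runs over the critical blocks.

An *arch over $T$* is a word with alphabet $T$ whose last letter occurs only once. Every word over $T$ is uniquely a product of arches followed by a word that misses a letter of $T$. The number of arches is its universality index over $T$ [5].

We record three properties of counters.

**(F1)** The emitted values depend only on the initial counters of the letters that are read, and are monotone in those counters. Adding a constant to all counters adds it to all emitted values.

**(F2)** Let $w\in T^*$ and $\mu=\min_{a\in T}n_a$. While $w$ is read, no counter in $T$ falls below $\mu$, and a counter equal to $\mu$ keeps that value until its letter is read. Hence, if $\operatorname{alph}(w)=T$, the least value emitted is $\mu$. In that case every counter in $T$ ends at least $\mu+1$, and each $a\notin T$ ends with the counter $\min(n_a,\mu+1)$.

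**(F3)** Reading an arch over $T$ turns the constant vector $i$ on $T$ into the constant vector $i+1$, because its last letter emits $i$. Consequently the least entry of $0\cdot w$ is $\iota(w)$.

The next bound is essentially that of Masopust and Thomazo [9].

**Lemma 4.** In a word over $q$ letters, fewer than $\binom{q+j}{j}$ positions have $x_p<j$.

*Proof.* Let $e_i$ be the number of counters equal to $i$. Emitting $x$ leaves $e_0,\dots,e_{x-1}$ unchanged and decreases $e_x$. So $(e_0,\dots,e_{j-1})$ decreases lexicographically when $x<j$ and is unchanged otherwise. It has at most $\binom{q+j}j$ possible values. ∎

Put $B=\binom{q+k}{k}$. By Lemma 4, $L(q,k)<B$. For $q\ge2$ there are therefore at most $q^B$ reduced words.

## 3. The exact recursion

The condition $x_p+y_p<k$ couples the two reading directions. We remove the right-to-left direction by recursing on last occurrences of letters. By symmetry, only the multiset of left-to-right counters then needs to be remembered.

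Let $T$ be an alphabet and $n$ a counter vector on $T$. Put $t^n=\prod_{a\in T}t_{n_a}$. For $w\in T^*$, compute the values $x_p$ starting from $n$, and the values $y_p$ starting from zero. Define reducedness and critical blocks from these values, and put

$$\omega_{n,k}(w)=\begin{cases}\prod_I1/|I|!&\text{if $w$ is $k$-reduced},\\0&\text{otherwise}.\end{cases}$$

By (F1) and Lemma 4, only finitely many words have nonzero weight.

**Proposition 5.** The sum $\sum_w\omega_{n,k}(w)\,t^{n\cdot w}$ equals

- $U_k(t^n)$, when taken over all $w\in T^*$;
- $W_k(t^n)$, when taken over the words with alphabet $T$;
- $V_k(t^n)$, when taken over the set $\mathcal V$ of nonempty words with alphabet $T$ whose first letter occurs only once.

*Proof.* Renaming letters shows that each sum depends only on $M=t^n$. Use the three sums as definitions of $U_k,W_k,V_k$. We check that they satisfy the recursion. The empty word gives $U_0(M)=M$ and $W_k(1)=1$.

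*Equation (3).* Group the words by their alphabet $T'\subseteq T$. There are $\binom MD$ subsets $T'$ whose counters have monomial $D$. For each of them, the letters in $T'$ contribute $W_k(D)$. By (F2), the other letters contribute $\tau_{o(D)+1}(M/D)$.

*Equation (2).* A nonempty word with alphabet $T$ factors uniquely as $uv$ with $u\in T^*$ and $v\in\mathcal V$: the factor $v$ is its shortest suffix containing every letter.

The reversal of $v$ is an arch. By (F1) and (F3), each $y$-value of $u$ increases by exactly one when $v$ is appended. The first position of $v$ has $y=0$, so no critical block meets both factors. Hence

$$\omega_{n,k}(uv)=\omega_{n,k-1}(u)\,\omega_{n\cdot u,k}(v).$$

Summing over $v$ and then over $u$ gives (2).

*Equation (1).* Let $v\in\mathcal V$ begin with a letter $c$ whose counter is $x$. The first position has the pair $(x,0)$, so only $x<k$ contributes.

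Suppose that $x<k-1$. Then $v=cv'$ with $\operatorname{alph}(v')=T\setminus\{c\}$, and the first position is not critical. So the weight of $v$ is that of $v'$ read from $n\cdot c$. After $c$ is read, its counter is $x+1$, and the other counters have monomial $\tau_{x+1}(M/t_x)$. There are $e_x$ choices of $c$, and (F2) gives the term $(x,1)$ of (1).

Suppose that $x=k-1$. Consider the factorizations $v=c_1\cdots c_sv'$, with $s\ge1$, in which the letters $c_i$ are distinct, satisfy $n_{c_i}=k-1$, and do not occur in $v'$. Capping counters at $k$ does not affect which of them equal $k-1$. So these conditions say exactly that the first $s$ positions have the pair $(k-1,0)$.

In such a factorization, $v$ is reduced if and only if $v'$ is reduced when read from $n\cdot c_1\cdots c_s$. If $v$ is reduced and its first critical block has length $m$, the possible values of $s$ are $1,\dots,m$. Removing $c_1\cdots c_s$ replaces the factor $1/m!$ in the weight by $1/(m-s)!$. The identity

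$$\frac1{m!}=\sum_{s=1}^m\frac{(-1)^{s-1}}{s!\,(m-s)!}$$

therefore gives

$$\omega_{n,k}(v)=\sum_{v=c_1\cdots c_sv'}\frac{(-1)^{s-1}}{s!}\,\omega_{n\cdot c_1\cdots c_s,\,k}(v').$$

This is inclusion–exclusion in the manner of Cartier and Foata [2]. There are $s!\binom{e_x}s$ choices of $c_1\cdots c_s$. After they are read, their counters have monomial $t_{x+1}^s$, and the other counters have monomial $\tau_{x+1}(M/t_x^s)$. Summing over $v'$ and using (F2) gives the term $(x,s)$ of (1). ∎

**Proof of Theorem 1.** Take $n=0$. By the normal form theorem, each class has total weight one, so the coefficients of $U_k(t_0^q)$ sum to $C(q,k)$. By (F3), $o(t^{0\cdot w})=\iota(w)$. Since $\min(\iota(w),k)$ is constant on each class, the refined count follows.

For $j\le k$, the operators $U_j,V_j,W_j$ act on the span of the monomials of degree at most $q$ in $t_0,\dots,t_k$. There are at most $(q+1)B$ such monomials, and $q,k<B$. The matrix entries are integers by (1)–(3). They lie in $[0,q^B]$ by Proposition 5, (F1) and Lemma 4. All the matrices can thus be computed in $B^{O(1)}$ bit operations. Lemma 6 below shows that $B\le(\log_2C(q,k))^{20}$. ∎

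**Example.** We have $U_1(t_0^2)=(t_0+t_1)^2$, $W_2(t_0)=t_1+t_2$, and

$$V_2(t_0^2)=2t_1^2+2t_1t_2,\qquad V_2(t_0t_1)=t_1^2+2t_1t_2,\qquad V_2(t_1^2)=t_2^2.$$

Hence $U_2(t_0^2)=t_0^2+2t_0t_1+2t_0t_2+4t_1^2+6t_1t_2+t_2^2$, and $C(2,2)=16$.

Evaluating the recursion by hand reproduces the values $C(3,3)=5312$, $C(3,4)=334\,202$ and $C(4,3)=1\,395\,588$ of [6]. It also gives $C(4,4)=4\,326\,503\,282$, for which [6] has only a lower bound.

## 4. Templates and general bounds

A word of length $m$ has $m+1$ *gaps*, including its two ends. A *template* over $\Sigma$ is a word together with a subalphabet $\Sigma_g\subseteq\Sigma$ for each gap $g$. A *filling* inserts a word over $\Sigma_g$ into each gap $g$.

A gap has *cost at most $K$* if there are words $s,s'$ with $|s|+|s'|\le K$ and the following property. In every filling, the leftmost embedding of $s$ ends just before the word inserted in that gap, and the rightmost embedding of $s'$ starts just after it.

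Then $sus'$ is a subsequence of the filling if and only if $u$ is a subsequence of the inserted word. So if a template over $q$ letters has $P$ gaps of cost at most $K$, each with a $b$-letter alphabet, then

$$\ln C(q,k)\ge P\ln C(b,k')\qquad\text{whenever }k\ge K+k'.\tag{6}$$

Special cases of this substitution argument appear in [6, 8].

An ordinary word is a template with all $\Sigma_g$ empty. Allowing new letters in its gaps does not change their costs. Let $N(q,k)$ be the greatest number of gaps of cost at most $k$ in a word over $q$ letters. Then

$$N(1,j)\ge j+1,\qquad N(m,2)\ge m+1,\qquad N(q+q',k+k')\ge N(q,k)N(q',k').\tag{7}$$

The first two bounds come from $a^j$ and from a word of $m$ distinct letters. For the third, insert an optimal word over $q'$ new letters into every gap. By (6),

$$\ln C(q+b,k+k')\ge N(q,k)\ln C(b,k').\tag{8}$$

In particular, $\log_2C(q,k)\ge N(q-1,k-1)$.

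**Lemma 6.** For $q\ge2$ and $k\ge1$, we have $B\le(\log_2C(q,k))^{20}$.

*Proof.* If $k\le2$, then $B\le q^3$ and $C(q,k)\ge C(q,1)=2^q$. For $k\ge3$, put

$$s=\min\Big(q-1,\Big\lfloor\frac{k-1}2\Big\rfloor\Big),\qquad\rho=\frac{\max(q,k)-1}{s}\ge2.$$

By (7) and (8),

$$\log_2C(q,k)\ge N\Big(\Big\lfloor\frac{q-1}s\Big\rfloor,\Big\lfloor\frac{k-1}s\Big\rfloor\Big)^s\ge\rho^s.$$

Let $\mu=\min(q,k)$, so that $s\le\mu\le4s$. Then $B\le(e(q+k)/\mu)^\mu\le(3e\rho)^{4s}\le\rho^{20s}$. ∎

**Proof of Theorem 3(a).** Put $j=\lfloor k/2\rfloor$ and $m=2\binom{q+j}j\le e^{O(k)}(q/k)^j$. By Lemma 4 and its mirror image, fewer than $m$ positions of a reduced word have $\min(x_p,y_p)<j$.

If $k$ is even, these are all the positions, so $C(q,k)\le q^m$. If $k$ is odd, every other position has the pair $(j,j)$. Those positions form at most $m$ critical blocks, and only the set of letters in each block matters. So $C(q,k)\le(q2^q)^m$. This proves the upper bounds.

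For the lower bounds, put $r=\lceil k/2\rceil$ and $b=\lfloor q/r\rfloor\ge q/(2k)$. By (7) and (8),

$$\ln C(q,k)\ge(b+1)^{r-1}\ln C(b,k-2r+2).$$

For odd $k$, use $C(b,1)=2^b$. For even $k$, use $C(b,2)>b!$, which holds because permutations of the alphabet are pairwise inequivalent. This gives $\ln C(b,2)=\Omega(b\ln(2b))$, and $\ln q\le O(k)\ln(2b)$ completes the proof. ∎

## 5. The upper bounds in Theorem 2

If $k/q$ is bounded, all the quantities compared in Theorem 2 lie between a positive constant and $e^{O(q)}$, by Lemma 4. Also $\varepsilon=\Omega(q)$, so the estimates hold trivially. In Sections 5 and 6 we therefore assume that $k/q$ exceeds a large absolute constant.

Let $\xi$ attain the maximum in (4). Differentiation gives

$$h:=\frac{k-\xi}{q-1}+\kappa=\xi\ln(2\xi).\tag{9}$$

Thus $h=\Theta(k/q)$ and $\ln(2\xi)=\Theta(\ln h)$, and the maximum equals $h^{q-1}\ln(2\xi)$.

### A recurrence

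Let $w$ have $\iota$ arches over $\Sigma$, where $|\Sigma|=q\ge2$. Its *$\alpha$-$\beta$-factorization* (see [4]) is

$$w=\alpha_0\beta_1\alpha_1\cdots\beta_\iota\alpha_\iota.$$

Here each $\alpha_{i-1}\beta_i$ is an arch, each $\beta_i\alpha_i$ is the reversal of an arch, and each $\alpha_i$ misses a letter. Each $\beta_i$ is either a single letter or has the form $a_i'\gamma_ia_i$, where $a_i'\ne a_i$ and $\gamma_i$ contains neither letter.

For each $i$, choose a $(q-1)$-letter alphabet containing $\operatorname{alph}(\alpha_i)$. Let $j_i$ be the number of arches of $\alpha_i$ over that alphabet.

**Lemma 7.** If $w$ is $k$-reduced, then $\iota\le k$, each $\alpha_i$ is $(k-\iota)$-reduced, and each $\gamma_i$ is $(k-\iota+1-j_{i-1}-j_i)$-reduced. At a level $\le0$, only the empty word is reduced.

*Proof.* The last letter of the last arch emits $\iota-1$, so $\iota\le k$. By (F3), all counters equal $i$ on entering $\alpha_i$ from the left, and $\iota-i$ on entering it from the right. Now apply (F1).

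The word $\alpha_{i-1}a_i'$ avoids $a_i$, and it has at least $j_{i-1}$ arches over $\Sigma\setminus\{a_i\}$. By (F2), the counters of these letters are at least $i-1+j_{i-1}$ on entering $\gamma_i$ from the left. Symmetrically, the counters of $\Sigma\setminus\{a_i'\}$ are at least $\iota-i+j_i$ on entering it from the right. Apply (F1) again. ∎

We treat two cases together. For $0\le\iota\le k$, consider the $k$-reduced words over $q$ letters that have $\iota$ arches. Let $f_q(k,\iota)$ be the logarithm of their number in *case C*, and their greatest length in *case L*. Define $f_q(k)$ in the same way without the restriction on arches, so that $f_q(k)=0$ for $k\le0$. In both cases, for $k\ge0$,

$$f_q(k)\le\ln(k+1)+\max_\iota f_q(k,\iota).\tag{10}$$

Write $u=k-\iota$. For $q\ge3$, Lemma 7 gives

$$f_q(k,\iota)\le(\iota+1)\ln\big(q^3(u+1)\big)+\max_{0\le j_i\le u}\Big[\sum_{i=0}^\iota f_{q-1}(u,j_i)+\sum_{i=1}^\iota f_{q-2}(u+1-j_{i-1}-j_i)\Big].\tag{11}$$

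In case C, the first term pays for the choices of the subalphabets, the numbers $j_i$, and the first and last letters of each $\beta_i$. In case L, it exceeds $2\iota$, which bounds the number of those letters.

For $q=2$, each $\alpha_i$ is unary of length at most $u$, and $|\beta_i|\le2$. So each arch, and also the final factor $\alpha_\iota$, has length at most $u+2$ and at most $2u+2$ possible values. Put $g(u)=\ln(2u+2)$ in case C and $g(u)=u+2$ in case L. Then

$$f_1(k)\le g(k),\qquad f_2(k,\iota)\le(\iota+1)g(k-\iota).\tag{12}$$

### Solving the recurrence

For the moment let $h$ be any large real number, and let $\xi\ln(2\xi)=h$. Put

$$z=e^{-1/h},\qquad\Lambda=\sup_{j\ge0}\big((j+1)z^j+z^{2j-1}\big),\qquad E_q=\sup_{u\ge0}z^u\ln\big(q^3(u+1)\big)=O(\ln(qh)),$$

with suprema over real numbers.

Substituting $j=hv$, the expression defining $\Lambda$ becomes $hve^{-v}+e^{-v}+e^{-2v}+O(1/h)$. With $\delta=\min(|v-1|,1)$, we have

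$$ve^{-v}\le e^{-1}-\Omega(\delta^2),\qquad e^{-v}+e^{-2v}\le e^{-1}+e^{-2}+O(\delta).$$

Maximizing over $\delta$ gives

$$\frac he\le\Lambda\le\frac{h+\kappa}{e}+O(1/h)\le\frac he\exp\Big(\frac\kappa h+O(h^{-2})\Big).\tag{13}$$

Let $H_2=z^{\xi-1}\ln(2\xi)$ in case C, and $H_2=z^{-2}h/e$ in case L. Differentiation shows that $z^ug(u)\le H_2$ for all $u\ge0$. Put $H_q=\Lambda H_{q-1}+E_q$ for $q\ge3$. We claim that

$$f_q(k,\iota)\le(\iota+1)z^{\iota-k}H_q\quad(q\ge2),\qquad f_q(k)\le z^{-k}H_{q+1}\quad(q\ge1).\tag{14}$$

The initial cases follow from (12). For $q\ge2$, the first inequality implies the second, by (10) and $(\iota+1)z^\iota\le\Lambda$.

For $q\ge3$, induction bounds the bracket in (11) by

$$z^{-u}H_{q-1}\Big[\sum_{i=0}^\iota(j_i+1)z^{j_i}+\sum_{i=1}^\iota z^{j_{i-1}+j_i-1}\Big].$$

Since $z^{j+j'}\le\frac12(z^{2j}+z^{2j'})$, this is at most $(\iota+1)z^{-u}\Lambda H_{q-1}$. The first term of (11) is at most $(\iota+1)z^{-u}E_q$. This proves (14).

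In both cases $H_2=\Omega(\ln h)$. Hence

$$H_{q+1}=\Lambda^{q-1}\Big(H_2+\sum_{r=3}^{q+1}\Lambda^{2-r}E_r\Big)=\Lambda^{q-1}H_2\,e^{O(1/h)}.$$

Together with (13) and (14), this gives

$$f_q(k)\le h^{q-1}H_2\exp\Big(\frac{k-(q-1)(h-\kappa)}h+O\Big(\frac1h+\frac q{h^2}\Big)\Big).$$

In case C, take $h$ from (9). Then $k-(q-1)(h-\kappa)=\xi$, so $\ln C(q,k)\le h^{q-1}\ln(2\xi)\,e^{O(\varepsilon)}$.

In case L, take $h=k/q+\kappa$. Then $k-(q-1)(h-\kappa)=h-\kappa$, so $S(q,k)\le L(q,k)\le h^qe^{O(\varepsilon)}$. ∎

## 6. The lower bounds in Theorem 2

### The construction

The constructions in [6, 7] separate recursively built factors by one repeated letter. We alternate between two separating letters, which makes room for the additional factors $\gamma_i$ of Lemma 7. These factors contribute the term $1/e$ in $\kappa$.

Fix $b\in\{0,2\}$. For each integer $d\ge0$ and real $K\ge0$, we build a template $\mathcal T(d,K)$ over an alphabet $\Sigma$ of size $d+b$, in which every gap has a $b$-letter alphabet. The template $\mathcal T(0,K)$ is the empty word.

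For $d\ge1$, put $\eta=K/d$. Let $j$ be the largest even integer not exceeding $\eta$, and put $K''=K-3\eta-5$. Choose a letter $a$, called the *key*.

- If $K''<0$, put $a_i=a$ for all $i$, and let
$$\mathcal T(d,K)=\alpha_0\,a\,\alpha_1\,a\cdots a\,\alpha_j.$$
- If $K''\ge0$, which forces $d\ge4$, choose a second letter $a'$. Put $a_i=a$ for even $i$ and $a_i=a'$ for odd $i$, and let
$$\mathcal T(d,K)=\alpha_0\,(a_1\gamma_1a_0)\,\alpha_1\,(a_2\gamma_2a_1)\,\alpha_2\cdots(a_j\gamma_ja_{j-1})\,\alpha_j.$$

In both cases, $\alpha_i$ is a copy of $\mathcal T(d-1,K-j)$ over $\Sigma\setminus\{a_i\}$. In the second case, the key of $\alpha_i$ is the letter of $\{a,a'\}$ other than $a_i$, and $\gamma_i$ is a copy of $\mathcal T(d-2,K'')$ over $\Sigma\setminus\{a,a'\}$. Every gap belongs to exactly one of these copies and inherits its alphabet from it.

**Lemma 8.** Every gap of $\mathcal T(d,K)$ has cost at most $K$.

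*Proof.* We use induction on $d$. In any filling, the first $a_i$ after the start of $\alpha_i$ immediately precedes $\alpha_{i+1}$. The last $a_i$ before the end of $\alpha_i$ immediately follows $\alpha_{i-1}$.

So $a_0\cdots a_{i-1}$ leads from the left to the start of $\alpha_i$, and $a_{i+1}\cdots a_j$ leads from the right to its end. These words have total length $j$. The gaps of $\alpha_i$ therefore cost at most $j+(K-j)=K$.

Since $j$ is even, $a_0=a_j=a$. The same observation then shows the following. If the key is appended to a filling, the leftmost embedding of $a_0\cdots a_j$ ends at the appended letter. If the key is prepended, the rightmost embedding starts at the prepended letter.

In the second case of the construction, apply this to $\alpha_{i-1}$, which is followed by its key, and to $\alpha_i$, which is preceded by its key. Their own parameter $j'$ satisfies $j'\le(K-j)/(d-1)\le\eta+2$. The two ends of $\gamma_i$ are thus reached with

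$$(i-1)+(j-i)+2(j'+1)\le3\eta+5$$

letters in total. Its gaps cost at most $3\eta+5+K''=K$. ∎

Let $P(d,K)\ge1$ be the number of gaps of $\mathcal T(d,K)$. Then

$$P(d,K)=(j+1)P(d-1,K-j)+jP(d-2,K''),\tag{15}$$

where the second term is omitted if $K''<0$.

**Lemma 9.** For $d\ge0$ and $\eta\ge1$,

$$P(d,d\eta)\ge(\eta+\kappa)^d\exp\Big(-O\Big(\frac{\ln(d+2)}\eta+\frac d{\eta^2}\Big)\Big).$$

*Proof.* The case $d=0$ is trivial. We will choose large constants $c_1,\eta_0,c_2$, in that order. The implied constants in the induction below do not depend on them. For $d\ge1$, put

$$\theta_d=\max\Big(0,\frac1e-\frac{c_1}d\Big),\qquad\Gamma_d=-1+\sum_{r=2}^d(1+\theta_r),\qquad Q(d,\eta)=\eta^d\exp\Big(\frac{\Gamma_d}\eta-\frac{c_2d}{\eta^2}\Big).$$

Once the constants are fixed, $\Gamma_d=\kappa d-O(\ln(d+2))$. Also $(\eta+\kappa)^d\le\eta^de^{\kappa d/\eta}$. So it suffices to prove $P(d,d\eta)\ge Q(d,\eta)$ for all $\eta>0$. We use induction on $d$, noting that $|\Gamma_d|\le2d$.

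If $\eta\le\eta_0$, then $Q(d,\eta)\le1$, provided that $c_2\ge\eta_0^2\ln\eta_0+2\eta_0$. Assume from now on that $\eta>\eta_0$. For $d=1$, we have $P(1,\eta)\ge\eta-1\ge Q(1,\eta)$.

Let $d\ge2$. Put $R=\eta\,Q(d-1,\eta)$, and write $j=\eta-\delta$ with $0\le\delta<2$.

*The first term of (15).* Here $K-j=(d-1)\eta'$ with $\eta'=\eta+\delta/(d-1)\ge\eta$. We have

$$(j+1)(\eta')^{d-1}\ge\eta^d\Big(1+\frac{1-\delta}\eta\Big)\Big(1+\frac\delta\eta\Big),\qquad\Big|\frac{\Gamma_{d-1}}{\eta'}-\frac{\Gamma_{d-1}}\eta\Big|\le\frac4{\eta^2}.$$

By induction, the first term is at least $R\,(1+1/\eta-O(\eta^{-2}))$.

*The second term of (15).* Suppose that $d\ge6$. Then $K''=(d-2)\eta''$, where

$$\eta''=\eta\Big(1-\frac{1+5/\eta}{d-2}\Big)\in[\eta/2,\eta].$$

Consequently

$$\Big(\frac{\eta''}\eta\Big)^{d-2}=e^{-1-O(1/d+1/\eta)},\qquad\frac{\Gamma_{d-2}}{\eta''}\ge\frac{\Gamma_{d-1}-2}\eta,\qquad\frac{d-2}{(\eta'')^2}=\frac{d-1}{\eta^2}+O(\eta^{-2}).$$

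By induction, the second term is at least

$$\frac R{e\eta}\exp\Big(-O\Big(\frac1d+\frac1\eta+\frac{c_2}{\eta^2}\Big)\Big).$$

Choose $c_1$ large enough to absorb the $O(1/d)$ and to make $\theta_d=0$ for $d\le5$. Since the second term is nonnegative, for every $d\ge2$ it is at least

$$\frac R\eta\Big(\theta_d-O\Big(\frac1\eta+\min\Big(1,\frac{c_2}{\eta^2}\Big)\Big)\Big).$$

Add the two bounds. Their sum has the form $R(1+v)$ with $v=O(1/\eta)$, and $\ln(1+v)=v-O(\eta^{-2})$. Hence

$$P(d,d\eta)\ge R\exp\Big(\frac{1+\theta_d}\eta-O\Big(\frac1{\eta^2}+\frac{c_2}{\eta^3}\Big)\Big).$$

Choosing $\eta_0$ and then $c_2$ large makes the error term at most $c_2/\eta^2$. The right side is then at least $Q(d,\eta)$. ∎

### Long words that are alone in their class

Take $b=0$ and $w=\mathcal T(q,k-1)$. Inserting a letter $c$ into any gap creates a new subsequence $scs'$, of length at most $k$ by Lemma 8.

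A word is alone in its $\sim_k$-class if every insertion of one letter changes its class ([7, proof of Proposition 3.1]; see also [11]). So Lemma 9 gives

$$L(q,k)\ge S(q,k)\ge P(q,k-1)-1\ge(k/q+\kappa)^qe^{-O(\varepsilon)}.$$

Subtracting $1$ is harmless here, because $P(q,k-1)=\Omega(k/q)$ by (15).

### Many classes

We first show that, for integers $j\ge0$ and $m\ge1$,

$$C(2,j+m)\ge(2m)^{j+1}.\tag{16}$$

Choose binary letters $a_0,\dots,a_j$ and exponents $e_0,\dots,e_j\in\{1,\dots,m\}$. Write $\bar a$ for the letter other than $a$. Let $\beta_i=a_i$ if $a_i=a_{i-1}$, and $\beta_i=a_ia_{i-1}$ otherwise. Put

$$w=\bar a_0^{\,e_0}\,\beta_1\,\bar a_1^{\,e_1}\cdots\beta_j\,\bar a_j^{\,e_j}.$$

The word $a_0\cdots a_j$ is absent from $w$. Every other word of length $j+1$ is present. Indeed, it has the letter $\bar a_i$ at some index $i$, and the factor $\bar a_i^{\,e_i}$ is preceded by $i$ arches and followed by $j-i$ reversed arches.

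The $\sim_{j+m}$-class of $w$ therefore determines $a_0,\dots,a_j$. It also determines $e_i$, as the largest $e\le m$ for which $a_0\cdots a_{i-1}\bar a_i^{\,e}a_{i+1}\cdots a_j$ is present. This proves (16).

Now take $h$ and $\xi$ from (9). Use the template $\mathcal T(q-2,K)$ with $b=2$ and $K=(q-2)(h-\kappa)$. Since $k-K=h-\kappa+\xi$, equations (6) and (16) and Lemmas 8 and 9 give

$$\ln C(q,k)\ge h^{q-2}e^{-O(\varepsilon)}\big(\lfloor h-\kappa\rfloor+1\big)\ln(2\lfloor\xi\rfloor)\ge h^{q-1}\ln(2\xi)\,e^{-O(\varepsilon)}.$$

The last step uses $\ln(2\lfloor\xi\rfloor)=\ln(2\xi)(1-O(1/h))$, which follows from (9). This completes the proof of (4).

For fixed $q$, equation (9) gives

$$\ln(2\xi)=\ln\frac{2k}{q-1}-\ln\ln k+o(1),\qquad h^{q-1}=\Big(\frac k{q-1}\Big)^{q-1}\Big(1-\frac{1+o(1)}{\ln(2\xi)}\Big).$$

Substituting these in (4) proves (5), and Theorem 2 follows. ∎

## 7. Proof of Theorem 3(b)

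Let $w$ be a $k$-reduced word of length $m\ge1$. Since $x_1=0$ and $0\le x_{p+1}\le x_p+1$, the sequence $(x_p)$ has no more strict descents than strict ascents. So $x_p\le x_{p+1}$ for at least $(m-1)/2$ indices $p$.

For each such $p$, the gap after position $p$ has cost at most $x_p+y_{p+1}+2\le k+1$, by part 1 of the normal form theorem. The first gap has cost at most $y_1+1\le k$. Thus $m+1\le2N(q,k+1)$. Together with (8), this gives

$$N(q-1,k-1)\le\log_2C(q,k)\le2N(q,k+1)\log_2q.\tag{17}$$

The function $F(u,v)=\ln N(\lfloor u\rfloor,\lfloor v\rfloor)$ is nonnegative and monotone. It is superadditive by (7), and it is $O(u+v+1)$ by (17) and Lemma 4. By Fekete's lemma, the limit

$$\Phi(u,v)=\lim_{s\to\infty}F(su,sv)/s$$

exists and is finite. The function $\Phi$ is homogeneous and superadditive, so it is concave and continuous for $u,v>0$. Put $\varphi(c)=\Phi(1,c)$.

Suppose that $q\to\infty$ and $k/q\to c\in(0,\infty)$. Monotonicity, continuity and (17) give $q^{-1}\ln\ln C(q,k)\to\varphi(c)$. This limit is positive by Lemma 6. Taking the same limit in Theorems 2 and 3(a) gives the two stated estimates for $\varphi$.

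Finally, let $\min(q,k)\to\infty$. Passing to subsequences, we may assume that $k/q$ has a limit in $[0,\infty]$. A finite positive limit was treated above. If the limit is $\infty$, then $\ln\ln C(q,k)$ and $q\varphi(k/q)$ are both asymptotic to $q\ln(k/q)$, by Theorem 2. If the limit is $0$, both are asymptotic to $(k/2)\ln(q/k)$, by Theorem 3(a). ∎

We do not obtain a closed form for $\varphi$, or the leading constant of $\ln C(q,k)$ for fixed $k$ and $q\to\infty$. Theorem 1 gives the exact values in those regimes as well.

## References

1. D. Adamson, P. Fleischmann, A. Huch, F. Manea, P. Sarnighausen-Cahn, M. Wiedenhöft. *Tight bounds for the number of absent subsequences.* arXiv:2407.18599.
2. P. Cartier, D. Foata. *Problèmes combinatoires de commutation et réarrangements.* Lecture Notes in Mathematics 85, Springer, 1969.
3. L. Fleischer, M. Kufleitner. *Testing Simon's congruence.* MFCS 2018. arXiv:1804.10459.
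4. P. Fleischmann, J. Höfer, A. Huch, D. Nowotka. *α-β-factorization and the binary case of Simon's congruence.* FCT 2023. arXiv:2306.14192.
5. J.-J. Hébrard. *An algorithm for distinguishing efficiently bit-strings by their subsequences.* Theoretical Computer Science 82 (1991).
6. P. Karandikar, M. Kufleitner, Ph. Schnoebelen. *On the index of Simon's congruence for piecewise testability.* Information Processing Letters 115 (2015), 515–519.
7. P. Karandikar, Ph. Schnoebelen. *The height of piecewise-testable languages and the complexity of the logic of subwords.* Logical Methods in Computer Science 15(2) (2019), 6:1–6:27.
8. K. Kátai-Urbán, P. P. Pach, G. Pluhár, A. Pongrácz, Cs. Szabó. *On the word problem for syntactic monoids of piecewise testable languages.* Semigroup Forum 84 (2012).
9. T. Masopust, M. Thomazo. *On k-piecewise testability (preliminary report).* arXiv:1412.1641.
10. J. Sakarovitch, I. Simon. *Subwords.* Chapter 6 of M. Lothaire, *Combinatorics on Words*, Addison-Wesley, 1983.
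11. Ph. Schnoebelen, I. Vialard. *On the piecewise complexity of words.* arXiv:2412.16560.
12. I. Simon. *Piecewise testable events.* Lecture Notes in Computer Science 33, Springer, 1975.
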